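\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\begin{center}
{\Large\bf Beck-type identities for arbitrary statistics and the\\[3pt]
hook length bias in Glaisher's partition theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Generalizing two conjectures of Beck, Yang compared the partitions with no part divisible by $k$ and the partitions with no part occurring $k$ or more times, with respect to the number of parts and the number of hooks of length $1$. We prove combinatorially one identity, valid for every partition statistic, which contains both of Yang's theorems and their extensions to Franklin's theorem. We then decide, for every $k\geq2$ and $t\geq1$, which class has more hooks of length $t$ when the weight is large. This was known only for $k=2$ and for $t\leq3$. The first class has more precisely when $k\leq5$ and $t\geq\max(2,k-1)$, or when $(k,t)$ is one of seven sporadic pairs. In particular, for $k\geq9$ the bias found by Yang persists for every fixed hook length.
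\end{abstract}

\section{Introduction}

A \emph{partition} $\lambda$ is a finite multiset of positive integers, called its \emph{parts}. We write $\lambda=(1^{m_1},2^{m_2},\ldots)$ when $i$ occurs $m_i$ times. The \emph{weight} $|\lambda|$ is the sum of the parts, and $\lambda\vdash n$ means $|\lambda|=n$. Let $\ell(\lambda)$ be the number of parts and $\bar\ell(\lambda)$ the number of different parts. A cell of the Young diagram with $a$ cells to its right and $l$ cells below it has \emph{hook length} $a+l+1$. Let $h_t(\lambda)$ be the number of cells of hook length $t$, so that $h_1=\bar\ell$.

Throughout, $k\geq2$. Let $\cO_{j,k}(n)$ be the set of partitions of $n$ in which exactly $j$ different parts are divisible by $k$, and let $\cD_{j,k}(n)$ be the set of those in which exactly $j$ different parts occur at least $k$ times. We abbreviate $\cO_{0,k}(n)$ and $\cD_{0,k}(n)$ to $\cO_k(n)$ and $\cD_k(n)$. The unions over $j\leq m$ are denoted by $\cO_{\leq m,k}(n)$ and $\cD_{\leq m,k}(n)$.

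\begin{thm}[Franklin \cite{Franklin}]\label{franklin}
For all $j,n\geq0$, $|\cO_{j,k}(n)|=|\cD_{j,k}(n)|$.
\end{thm}

The case $j=0$ is Glaisher's theorem \cite{Glaisher}, which for $k=2$ is Euler's. Beck conjectured two companions of Euler's theorem, and Andrews \cite{Andrews} proved them. Yang extended both to all $k$. Let $\mathcal T_k(n)$ consist of the partitions in $\cD_{1,k}(n)$ having a multiplicity strictly between $k$ and $2k$.

\begin{thm}[{\cite[Theorems 1.5 and 1.7]{Yang}}]\label{yang}
For $n\geq0$,
\begin{align}
\sum_{\lambda\in\cO_k(n)}\ell(\lambda)-\sum_{\lambda\in\cD_k(n)}\ell(\lambda)&=(k-1)\,|\cO_{1,k}(n)|,\label{yang1}\\
\sum_{\lambda\in\cD_k(n)}\bar\ell(\lambda)-\sum_{\lambda\in\cO_k(n)}\bar\ell(\lambda)&=|\mathcal T_k(n)|.\label{yang2}
\end{align}
\end{thm}

Ballantine and Welch \cite{BW} carried both identities over to $\cO_{\leq m,k}(n)$ and $\cD_{\leq m,k}(n)$. There the right side of \eqref{yang1} becomes $(k-1)(m+1)|\cO_{m+1,k}(n)|$. The right side of \eqref{yang2} becomes the total number of multiplicities strictly between $k$ and $2k$ in the partitions of $\cD_{m+1,k}(n)$. Further versions are known for Euler pairs \cite{BWpairs}, for a variant of Franklin's theorem with an extra parameter \cite{Gray}, and for $n$-color partitions \cite{BT}. All of these count parts of some kind. Our first theorem places no restriction on the statistic.

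For $i\geq1$ define the \emph{blocks} $B_i^{\cO}=(ki)$ and $B_i^{\cD}=(i^k)$. For $\cX\in\{\cO,\cD\}$, let $S^{\cX}(\pi)$ be the set of $i$ such that $B_i^{\cX}$ is a submultiset of $\pi$. Thus $\cX_{j,k}(n)$ consists of the $\pi\vdash n$ with $|S^{\cX}(\pi)|=j$. Write $B^{\cX}_T=\bigcup_{i\in T}B^{\cX}_i$. The \emph{$r$th difference} of a complex-valued function $W$ on partitions is
\[
\nabla_r^{\cX}W(\pi)=\sum_{\substack{U\subseteq S^{\cX}(\pi)\\|U|=r}}\ \sum_{T\subseteq U}(-1)^{|T|}\,W\big(\pi\setminus B_T^{\cX}\big).
\]

\begin{thm}\label{main1}
For every function $W$ on partitions and all $m,n\geq0$,
\begin{multline*}
\sum_{\lambda\in\cO_{\leq m,k}(n)}W(\lambda)-\sum_{\lambda\in\cD_{\leq m,k}(n)}W(\lambda)\\
=\sum_{r\geq1}\sum_{j=1}^r(-1)^{r-j}\binom{r-1}{j-1}
\Bigg(\sum_{\pi\in\cD_{m+j,k}(n)}\nabla_r^{\cD}W(\pi)-\sum_{\pi\in\cO_{m+j,k}(n)}\nabla_r^{\cO}W(\pi)\Bigg).
\end{multline*}
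\end{thm}

Taking $W=\ell$ and $W=\bar\ell$ gives Theorem \ref{yang} and its two extensions in \cite{BW}; see Remark \ref{special}. When $m=0$, only the terms with $r=j$ survive. Hence for any function $f$, with $\Delta_sf(x)=f(x)-f(x-s)$, we obtain
\begin{equation}\label{moments}
\sum_{\lambda\in\cO_k(n)}f(\ell(\lambda))-\sum_{\lambda\in\cD_k(n)}f(\ell(\lambda))
=\sum_{j\geq1}\Bigg(\sum_{\pi\in\cD_{j,k}(n)}\Delta_k^jf(\ell(\pi))-\sum_{\pi\in\cO_{j,k}(n)}\Delta_1^jf(\ell(\pi))\Bigg).
\end{equation}
This extends \eqref{yang1} to all moments of the length, and the $r$th moment involves only the classes with $j\leq r$.

Identity \eqref{yang2} also determines a sign, which for other statistics is a much harder matter. Put
\[
b_{k,t}(n)=\sum_{\lambda\in\cO_k(n)}h_t(\lambda),\qquad d_{k,t}(n)=\sum_{\lambda\in\cD_k(n)}h_t(\lambda).
\]
By \eqref{yang2}, $b_{k,1}(n)\leq d_{k,1}(n)$. Ballantine, Burson, Craig, Folsom and Wen \cite{BBCFW} conjectured that for $k=2$ and each $t\geq2$ the opposite inequality holds for large $n$, and they proved this for $t=2,3$. Craig, Dawsey and Han proved the conjecture, and Kim treated two hook lengths for general $k$.

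\begin{thm}[\cite{CDH,Kim}]\label{known}
Fix $k$ and $t$, and let $n$ be sufficiently large. If $k=2$ and $t\geq2$, then $b_{k,t}(n)\geq d_{k,t}(n)$. If $t\in\{2,3\}$, then $b_{k,t}(n)\geq d_{k,t}(n)$ for $k\leq t+1$, and $b_{k,t}(n)\leq d_{k,t}(n)$ for $k\geq t+2$.
\end{thm}

To our knowledge, no case with $k\geq3$ and $t\geq4$ has been decided. Our main result decides them all. Let
\[
\cE=\{(k,t):2\leq k\leq5,\ t\geq\max(2,k-1)\}\cup\{(6,5),(6,6),(6,11),(6,12),(7,6),(7,7),(8,8)\}.
\]

\begin{thm}\label{main2}
For all $k\geq2$ and $t\geq1$, the limit of $b_{k,t}(n)/d_{k,t}(n)$ as $n\to\infty$ exists. It is greater than $1$ if $(k,t)\in\cE$, and less than $1$ otherwise.

Moreover, choose $\lambda\in\cO_k(n)$ and $\pi\in\cD_k(n)$ uniformly at random. With probability tending to $1$, we have $h_t(\lambda)>h_t(\pi)$ if $(k,t)\in\cE$, and $h_t(\lambda)<h_t(\pi)$ otherwise.
\end{thm}

This contains Theorem \ref{known}. It also confirms the cases $(3,4)$, $(3,5)$, $(3,6)$, $(4,4)$, $(5,5)$ and $(6,6)$, conjectured from numerical data in \cite[Table 1]{Kim}. Since $\sum_tb_{k,t}(n)=\sum_td_{k,t}(n)$, Kim expected the inequality for $t=1$ to be reversed at some $t\geq2$, whatever the value of $k$. Theorem \ref{main2} shows that for $k\geq9$ no fixed $t$ does this for large $n$.

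The limit in Theorem \ref{main2} is explicit. For $0<x<1$, define $u_t=u_t(x)$ by
\begin{equation}\label{defu}
\sum_{t\geq0}u_tz^t=\left(1-\frac{z+xz^2+\cdots+x^{k-1}z^k}{1+x+\cdots+x^{k-1}}\right)^{-1},
\end{equation}
and set
\[
\gamma_{k,t}=1-\frac1k\sum_{s=1}^{k-1}\sum_{a=0}^{t-1}\frac1{t-\lfloor(a+s)/k\rfloor},\qquad
\delta_{k,t}=\int_0^1(u_t-1+x)\,\frac{dx}x.
\]

\begin{thm}\label{main3}
Fix $k\geq2$ and $t\geq1$, and let $\varepsilon_n=\pi\sqrt{(k-1)/(6kn)}$. As $n\to\infty$, the random variable $\varepsilon_nh_t(\lambda)$ converges in probability and in mean. The limit is $1-\gamma_{k,t}$ if $\lambda$ is uniform in $\cO_k(n)$, and $1-\delta_{k,t}$ if $\lambda$ is uniform in $\cD_k(n)$. Both limits are positive.
\end{thm}

Asymptotic formulas for the means were obtained by the circle method in \cite{CDH} for $k=2$ and in \cite{Kim} for $t\leq3$.

Section \ref{sectool} presents the probabilistic tool that we use in place of the circle method. Theorem \ref{main1} is proved in Section \ref{sec1}, Theorem \ref{main3} in Section \ref{sec3}, and Theorem \ref{main2} in Section \ref{sec2}.

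\section{Hooks and Fristedt's conditioning device}\label{sectool}

We first record the standard description of the hooks in one column.

\begin{lem}\label{column}
Let $\lambda=(1^{m_1},2^{m_2},\ldots)$ and $i,t\geq1$. Column $i$ has a cell of hook length $t$ in a row of length $i+a$ if and only if
\begin{equation}\label{leg}
m_i+\cdots+m_{i+a-1}\leq t-1-a<m_i+\cdots+m_{i+a}.
\end{equation}
Column $i$ has no cell of hook length $t$ if $t$ is a partial sum of the sequence $m_i+1,m_{i+1}+1,\ldots$, and it has exactly one otherwise.
\end{lem}

\begin{proof}
The rows of length $i+a$ meet column $i$ in cells with $a$ cells to their right. The number of cells below them takes each value from $m_i+\cdots+m_{i+a-1}$ to $m_i+\cdots+m_{i+a}-1$ once. This gives \eqref{leg}. It also shows that their hook lengths are the integers strictly between the $a$th and the $(a+1)$st partial sums.
\end{proof}

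The following device is due to Fristedt \cite{Fristedt}. Let $q=e^{-\varepsilon}$ with $\varepsilon>0$, and let $M_1,M_2,\ldots$ be independent random variables with the following laws. In the case $\cX=\cO$, put $M_i=0$ if $k\mid i$, and $\PP(M_i=m)=(1-q^i)q^{im}$ for $m\geq0$ otherwise. In the case $\cX=\cD$, let $\PP(M_i=m)$ be proportional to $q^{im}$ for $0\leq m<k$.

The random partition $\Lambda=(1^{M_1},2^{M_2},\ldots)$ equals each $\lambda\in\cX_k(n)$ with probability $q^n/G(q)$, where $G(q)=\prod_{i\geq1}(1-q^{ki})/(1-q^i)$. Hence, conditioned on $|\Lambda|=n$, it is uniform in $\cX_k(n)$. With $A=\pi^2(k-1)/(6k)$, we have the classical estimates (see \cite{Hagis})
\begin{equation}\label{hagis}
\log G(e^{-\varepsilon})\sim A/\varepsilon\quad(\varepsilon\to0),\qquad \log|\cX_k(n)|\sim2\sqrt{An}\quad(n\to\infty).
\end{equation}

Let $Y_i$ be the number of cells of hook length $t$ in column $i$ of $\Lambda$. By Lemma \ref{column}, $Y_i\in\{0,1\}$ depends only on $M_i,\ldots,M_{i+t-1}$, and it vanishes when all of these vanish. Since $\PP(M_s>0)\leq q^s$, we get
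\begin{equation}\label{dominate}
\EE Y_i\leq te^{-i\varepsilon}.
\end{equation}

\begin{lem}\label{transfer}
Suppose that $\varepsilon\,\EE h_t(\Lambda)\to\alpha$ as $\varepsilon\to0$. If $\lambda$ is uniform in $\cX_k(n)$, then $\varepsilon_nh_t(\lambda)\to\alpha$ in probability and in mean.
\end{lem}

\begin{proof}
Take $\varepsilon=\varepsilon_n=\sqrt{A/n}$. Split $h_t(\Lambda)=\sum_iY_i$ into $t$ sums according to the residue of $i$ modulo $t$. Each such sum $Z$ consists of independent indicators, and $\EE Z\leq t/\varepsilon$ by \eqref{dominate}. For fixed $\eta>0$, Bernstein's inequality gives
\[
\PP\big(|Z-\EE Z|\geq\eta/\varepsilon\big)\leq2\exp\left(-\frac{\eta^2}{(2t+\eta)\varepsilon}\right).
\]
By \eqref{hagis}, $\PP(|\Lambda|=n)=|\cX_k(n)|q^n/G(q)=\exp(-o(\sqrt n))$. Therefore the event $|\varepsilon h_t(\Lambda)-\alpha|>(t+1)\eta$ has probability exponentially small in $\sqrt n$, even after conditioning on $|\Lambda|=n$. Since $0\leq h_t(\lambda)\leq n$, both kinds of convergence follow.
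\end{proof}

\section{Combinatorial proof of Theorem \ref{main1}}\label{sec1}

A \emph{marked partition} of type $\cX$ is a pair $(\pi,T)$ with $T\subseteq S^{\cX}(\pi)$. Its \emph{remainder} is $\pi\setminus B^{\cX}_T$. Exchanging marked blocks is the idea behind the sieve proofs of partition identities by Cohen \cite{Cohen}, Remmel \cite{Remmel} and Wilf \cite{Wilf}. Here we evaluate $W$ on the remainder and regroup the terms into differences.

\begin{lem}\label{regroup}
If $|S^{\cX}(\pi)|=s$, then
\[
\sum_{T\subseteq S^{\cX}(\pi)}(z-1)^{|T|}\,W(\pi\setminus B_T^{\cX})=\sum_{r=0}^sz^{s-r}(1-z)^r\,\nabla_r^{\cX}W(\pi).
\]
\end{lem}

\begin{proof}
On the right, the term $W(\pi\setminus B_T^{\cX})$ occurs with coefficient
\[
(-1)^{|T|}\sum_{T\subseteq U\subseteq S^{\cX}(\pi)}z^{s-|U|}(1-z)^{|U|},
\]
which equals $(z-1)^{|T|}$ by the binomial theorem.
\end{proof}

\begin{thm}\label{invariant}
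For $n\geq0$, the polynomial
\[
\Phi^{\cX}(z)=\sum_{s\geq0}\ \sum_{\pi\in\cX_{s,k}(n)}\ \sum_{r=0}^sz^{s-r}(1-z)^r\,\nabla_r^{\cX}W(\pi)
\]
is the same for $\cX=\cO$ and for $\cX=\cD$.
\end{thm}

Theorem \ref{main1} follows by extracting a coefficient.

\begin{proof}[Proof of Theorem \ref{main1}]
Consider the coefficient of $z^m$ in $\Phi^{\cX}(z)/(1-z)$. The terms with $r=0$ contribute the sum of $W$ over $\cX_{\leq m,k}(n)$. For $r\geq1$ and $s=m+j$, the coefficient of $z^m$ in $z^{s-r}(1-z)^{r-1}$ is $(-1)^{r-j}\binom{r-1}{j-1}$ if $1\leq j\leq r$, and zero otherwise. Equating the results for $\cO$ and $\cD$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariant}]
By Lemma \ref{regroup}, $\Phi^{\cX}(z)$ is the sum of $(z-1)^{|T|}W(\pi\setminus B_T^{\cX})$ over the marked partitions of type $\cX$ and weight $n$. Since $|B_i^{\cO}|=|B_i^{\cD}|$, the map
\[
(\pi,T)\longmapsto\big((\pi\setminus B_T^{\cO})\cup B_T^{\cD},\,T\big),
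\]
in which the union adds multiplicities, sends type $\cO$ to type $\cD$ and preserves the weight. The opposite exchange is its inverse. It preserves $T$ and the remainder, and hence the summand.
\end{proof}

\begin{example}
Let $k=2$, $n=6$ and $W=\ell^2$. Table \ref{tabex} lists each class $\cX_{j,2}(6)$ with the sum of $\nabla_j^{\cX}W$ over it. Identity \eqref{moments} reads $60-18=(68-32)+(8-2)$.
\end{example}

\begin{table}[ht]
\centering\small
\begin{tabular}{clrlr}
\toprule
$j$&$\cO_{j,2}(6)$&sum&$\cD_{j,2}(6)$&sum\\
\midrule
0&$(1,5),(3^2),(1^3,3),(1^6)$&60&$(6),(1,5),(2,4),(1,2,3)$&18\\[2pt]
1&$(6),(1^2,4),(1,2,3),$&32&$(3^2),(1^2,4),(2^3),$&68\\
 &$(2^3),(1^2,2^2),(1^4,2)$&&$(1^3,3),(1^4,2),(1^6)$&\\[2pt]
2&$(2,4)$&2&$(1^2,2^2)$&8\\
\bottomrule
\end{tabular}
\caption{The second moment of the length for $k=2$ and $n=6$}\label{tabex}
\end{table}

\begin{remark}\label{special}
Different blocks of one type involve different part sizes. So if $W$ is a sum of functions each depending on at most $t$ multiplicities, then $\nabla_r^{\cX}W=0$ for $r>t$. By Lemma \ref{column} this applies to $h_t$, and with $t=1$ it applies to $\ell$ and $\bar\ell$.

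For $W=\ell$, the first difference is $k(m+1)$ on $\cD_{m+1,k}(n)$ and $m+1$ on $\cO_{m+1,k}(n)$. With Theorem \ref{franklin}, this gives \eqref{yang1} and its extension in \cite{BW}.

For $W=\bar\ell$, the difference $\nabla_1^{\cD}W$ counts the $i$ with $m_i=k$, and $\nabla_1^{\cO}W$ counts the $i$ with $m_{ki}=1$. Franklin's bijection splits each part $ki$ into $k$ parts $i$ and applies Glaisher's bijection to the other parts. It turns the condition $m_{ki}=1$ into $k\leq m_i<2k$. This gives \eqref{yang2} and its extension in \cite{BW}.

The proof of Theorem \ref{main1} uses only that blocks of one type share no part and that $|B_i^{\cO}|=|B_i^{\cD}|$. It therefore applies unchanged in the settings of \cite{BT,BWpairs,Gray}. For \cite{Gray}, for instance, the blocks are $(kbi)$ and $((bi)^k)$.
\end{remark}

\section{Proof of Theorem \ref{main3}}\label{sec3}

By Lemma \ref{transfer}, it suffices to find the limit of $\varepsilon\sum_i\EE Y_i$. Let $\varepsilon\to0$ and $i\varepsilon\to y>0$, with $i$ in a fixed residue class modulo $k$. The law of $(M_i,\ldots,M_{i+t-1})$ then converges to the law obtained by replacing each of $q^i,\ldots,q^{i+t-1}$ by $x=e^{-y}$. By \eqref{dominate} and dominated convergence, the residue class contributes
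\[
\frac1k\int_0^\infty\lim\EE Y_i\,dy=\frac1k\int_0^1\lim\EE Y_i\,\frac{dx}x.
\]

First let $\cX=\cD$. In the limit, the variables $M_s+1$ are independent and take the value $j\in\{1,\ldots,k\}$ with probability $x^{j-1}/(1+x+\cdots+x^{k-1})$. By \eqref{defu}, $u_t$ is the probability that $t$ is one of their partial sums. So $\lim\EE Y_i=1-u_t$ by Lemma \ref{column}, and the total is
\[
\int_0^1(1-u_t)\,\frac{dx}x=1-\delta_{k,t}.
\]
This is positive, because $t-1$ steps of size $1$ followed by a step of size $2$ avoid $t$.

Now let $\cX=\cO$. Fix $0\leq a\leq t-1$, put $l=t-1-a$, and consider the event \eqref{leg}. It is impossible if $k\mid i+a$, so let $i+a\equiv-s\pmod k$ with $1\leq s\leq k-1$. Exactly $h=\lfloor(a+s)/k\rfloor$ of the integers $i,\ldots,i+a$ are divisible by $k$. In the limit, the other $a+1-h$ multiplicities are distributed as the lengths of successive runs of heads, each ended by a tail, for a coin showing heads with probability $x$. The event \eqref{leg} says that exactly $a-h$ tails precede the $(l+1)$st head. Hence the pair $(a,s)$ contributes
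\[
\frac1k\int_0^1\binom{l+a-h}{l}x^{l+1}(1-x)^{a-h}\,\frac{dx}x=\frac1{k(t-h)}.
\]
The sum of these positive numbers is $1-\gamma_{k,t}$. \qed

\section{Proof of Theorem \ref{main2}}\label{sec2}

We must compare $\gamma_{k,t}$ with $\delta_{k,t}$. The first two lemmas control the dependence on $t$. The next two bound the integrals that remain. Put $\gamma_{k,\infty}=1-(k-1)\log\frac k{k-1}$.

\begin{lem}\label{lemgamma}
The following hold.
\begin{enumerate}
\item[(1)] $\gamma_{k,1}=\frac1k$, $\gamma_{k,t}=\frac1{2k}$ for $2\leq t\leq k$, and $\gamma_{k,t}\geq\frac1{2k}$ for all $t$.
\item[(2)] If $t>k$, $N=t-\lfloor t/k\rfloor$ and $\nu=(k-1)t/k$, then
\[
\gamma_{k,\infty}-\frac1{4\nu(\nu-1)}\leq\gamma_{k,t}\leq\gamma_{k,\infty}+\frac1{8N(N-1)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $t=wk+r$ with $0\leq r<k$, and let $N=t-w$ and $f(\xi)=1/(t-\xi)$. In the definition of $\gamma_{k,t}$, the number of pairs with $a+s\geq hk$ is $(k-1)(t-hk+k/2)$ for $1\leq h\leq w$. It is $\binom r2$ for $h=w+1$, and zero for larger $h$. Hence
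\begin{equation}\label{trap}
1-\gamma_{k,t}=(k-1)\sum_{h=0}^{w-1}\frac{f(h)+f(h+1)}2+\frac{(k-1)r}{kN}+\frac{r(r-1)}{2kN(N-1)},
\end{equation}
where the last term is zero if $r\leq1$. This gives the values for $t\leq k$.

By convexity, the sum over $h$ is at most $\frac w2(f(0)+f(w))$. Also $\frac{r-1}{N-1}\leq\frac rN\leq\frac{r+w}t$ if $r\geq2$. Therefore
\[
1-\gamma_{k,t}\leq\frac{(k-1)w}2\left(\frac1t+\frac1N\right)+\frac{(k-1)r}{kN}+\frac{r(r+w)}{2kNt}=1-\frac1{2k}.
\]

For (2), let $\tilde f$ be the piecewise linear interpolant of $f$ at $0,1,\ldots,w+1$. Then \eqref{trap} reads
\[
1-\gamma_{k,t}=(k-1)\int_0^{t/k}\tilde f(\xi)\,d\xi-\frac{r(k-r)}{2k^2N(N-1)},
\]
whereas $1-\gamma_{k,\infty}=(k-1)\int_0^{t/k}f(\xi)\,d\xi$. For $\xi\leq t/k$ and $h=\lfloor\xi\rfloor$ we have
\[
0\leq\tilde f(\xi)-f(\xi)=(\xi-h)(h+1-\xi)f(h)f(h+1)f(\xi)\leq\frac1{4\nu^2(\nu-1)}.
\]
Both bounds follow, since $0\leq r(k-r)\leq k^2/4$.
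\end{proof}

For $0<x<1$, put
\[
p=\frac{1-x}{1-x^k},\qquad c=x^kp=\frac1{x^{-1}+x^{-2}+\cdots+x^{-k}},\qquad\rho=1+c=x+p.
\]
Note that $c$ increases from $0$ to $1/k$. Definition \eqref{defu} becomes
\begin{equation}\label{gf}
\sum_{t\geq0}u_tz^t=\frac{1-xz}{1-\rho z+cz^{k+1}}=\frac{1-xz}{(1-z)\big(1-c(z+\cdots+z^k)\big)}.
\end{equation}
With $u_0=1$ and $u_t=0$ for $t<0$, this gives
\begin{align}
u_t&=\rho u_{t-1}-cu_{t-k-1}&&(t\geq2),\label{rec1}\\
u_t-1+x&=c(u_{t-1}+\cdots+u_{t-k})&&(t\geq1).\label{rec2}
\end{align}
In particular, $u_t=p\rho^{t-1}$ for $1\leq t\leq k$.

\begin{lem}\label{lemu}
The following hold for $0<x<1$.
\begin{enumerate}
\item[(1)] $u_1\leq\cdots\leq u_k$, and $u_{k+1}\leq u_t\leq u_k$ for all $t\geq k$.
\item[(2)] If $k\geq6$, then $u_{k+1}\leq\cdots\leq u_{k+5}$, and for all $t>k$,
\[
u_t\leq u_{k+5}+c^2p\sum_{j=5}^{k-1}(k-j)\rho^{j-2}.
\]
\item[(3)] If $k=6$, then $u_t\leq\frac12(u_{11}+u_{12}+c^2u_4)$ for all $t\geq7$.
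\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{defu}, each $u_t$ with $t>k$ is a convex combination, with positive weights, of the preceding $k$ terms. So a bound valid for $k$ consecutive terms is valid for all later terms. As $u_1\leq\cdots\leq u_k$, we get $u_t\leq u_k$ for all $t\geq1$.

Let $e_j=u_{k+j}-u_j$. By \eqref{rec1}, $e_1=p\rho^k-c-p$ and $e_{j+1}=\rho e_j-cu_j$ for $1\leq j<k$. Solving this recurrence, we find for $1\leq j\leq k$ that
\begin{equation}\label{increment}
u_{k+j+1}-u_{k+j}=ce_j=c^2p\rho^{j-2}(R+1-j),
\end{equation}
where
\begin{equation}\label{defR}
R=\rho\sum_{i=0}^{k-1}(\rho^i-x^i)=\sum_{i=0}^{k-1}px^i\,(\rho+\rho^2+\cdots+\rho^{k-1-i}).
\end{equation}
The second form uses $\rho-x=p$. By \eqref{increment}, the sequence $u_{k+1},\ldots,u_{2k+1}$ is unimodal, so its minimum occurs at an end. The last term is a convex combination of the others with positive weights, so it is minimal only if all the terms are equal. Hence $u_{k+1}$ is the minimum, and (1) follows.

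Since $e_k=u_{2k}-u_k\leq0$, we have $R\leq k-1$. We claim that $R\geq3$ for $k\geq6$. The weights $px^i$ in \eqref{defR} decrease and have sum $1$, so Chebyshev's sum inequality gives
\[
R\geq\frac1k\sum_{i=1}^{k-1}(k-i)\rho^i\geq\frac{k-1}2.
\]
This settles $k\geq7$. Let $k=6$. Since $(5/6)^6>1/3$, we have $c>1/12$ for $x\geq5/6$, and then the first inequality above gives $R\geq\frac52+\frac{35}6(c+c^2)>3$. For $x\leq5/6$ we use $R\geq5-\sum_iipx^i$. The mean $\sum_iipx^i=(x-6c)/(1-x)$ increases with $x$, and at $x=5/6$ it equals $5-36c<2$. The claim follows.

Inserting $3\leq R\leq k-1$ in \eqref{increment} proves (2) for $t\leq2k$, and hence for all $t>k$. For $k=6$, it shows that the maximum of $u_7,\ldots,u_{12}$ is $u_{11}$ or $u_{12}$, and that $|u_{12}-u_{11}|=c^2u_4|R-4|\leq c^2u_4$. This proves (3).
\end{proof}

Next put $C=kc$, and for $j\geq1$ define
\[
a_j=\int_0^1C^j\,\frac{dx}x,\qquad a_j'=\int_0^1(1-x)C^j\,\frac{dx}x.
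\]
We also use the abbreviations
\[
\mu=\frac{k+1}2,\qquad v=\frac{k-1}{3(k+1)},\qquad\theta=2-4\mu a_2,\qquad g_j=\frac{j+1}{j(k+1)+1}\quad(j\geq0).
\]
Let $H(z)=\sum_{i\geq1}\big(\frac1i-\frac1{i+z}\big)=\psi(1+z)-\psi(1)$, where $\psi$ is the digamma function.

\begin{lem}\label{lema}
The following hold.
\begin{enumerate}
\item[(1)] $a_j'=g_ja_j-\frac1k(1-g_j)a_{j+1}$.
\item[(2)] $a_1=H(1/k)$ and $a_2=(k+2)H(2/k)-(2k+2)H(1/k)$.
\item[(3)] $a_j\leq1/(\mu j)$ and $a_j'\leq1/(\mu j)^2$.
\item[(4)] $\dfrac1j-\dfrac v{j^2}\leq\mu a_j\leq\dfrac1j-\dfrac\theta{j^2}$ for $j\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Logarithmic differentiation gives $x(1-x)C'/C=(k+1)(1-x)-1+C$. Thus
\[
x\frac d{dx}\big((1-x)C^j\big)=\big(j(k+1)+1\big)(1-x)C^j-(j+1)C^j+jC^{j+1}.
\]
Integrating against $dx/x$ proves (1).

From $C=k(1-x)\sum_{i\geq1}x^{ki}$ we get
\begin{equation}\label{series}
a_1=\sum_{i\geq1}\frac1{i(ki+1)}=H(\tfrac1k),\qquad
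a_1'=\sum_{i\geq1}\frac2{i(ki+1)(ki+2)}=2H(\tfrac1k)-H(\tfrac2k).
\end{equation}
By (1), $a_2=2a_1-(k+2)a_1'$, which proves (2). The inequality of the arithmetic and geometric means gives $C\leq x^\mu$, and (3) follows.

For (4), put $x=e^{-y}$ and
\[
L(y)=-\log C=\mu y+\log\frac{\sinh(ky/2)}{k\sinh(y/2)}.
\]
Then $L'>0$, $L(0)=0$, $L'(0)=\mu$ and $L''(0)=(k^2-1)/12=v\mu^2$. Moreover,
\[
L'''(y)=\frac2{y^3}\big(\omega(ky/2)-\omega(y/2)\big),\qquad\omega(s)=\frac{s^3\cosh s}{\sinh^3s}.
\]
The inequality $\omega'(s)\leq0$ is equivalent to $3\sinh2s\leq2s(\cosh2s+2)$, which holds coefficientwise. Hence $L'''\leq0$ for $y>0$.

The inverse function $y(L)$ therefore satisfies $y'''=(3L''^2-L'L''')/L'^5\geq0$, so $y'$ is convex. Consequently
\[
\varphi(s)=\int_0^\infty e^{-\xi}\,y'(s\xi)\,d\xi
\]
is convex for $s\geq0$. We have $\varphi(1/j)=ja_j$, $\varphi(0)=1/\mu$ and $\varphi'(0)=y''(0)=-v/\mu$. The two inequalities in (4) say that at $s=1/j$ the graph of $\varphi$ lies above its tangent at $0$ and below its chord over $[0,\frac12]$.
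\end{proof}

Put $I_0(t)=\delta_{k,t}$, and $I_m(t)=\int_0^1C^mu_t\,dx/x$ for $m\geq1$. Let $F_j(t)$ be the probability that $j$ fair dice with faces $1,\ldots,k$ have total less than $t$, that is,
\[
F_j(t)=k^{-j}\sum_{0\leq i\leq(t-1)/k}(-1)^i\binom ji\binom{t-1-ik}j.
\]
We set $F_j(t)=0$ for $j<0$.

\begin{lem}\label{lemI}
For $t\geq1$ and $m\geq0$, we have $I_m(t)=\sum_{j=1}^{t+m}\kappa_ja_j$, where
\begin{equation}\label{kappa}
\kappa_j=g_jF_{j-m}(t)+\frac{g_{j-1}F_{j-m-1}(t)-F_{j-m-1}(t-k)}k.
\end{equation}
Let $P=\sum_{j\geq3}\kappa_j/j$ and $Q=\sum_{j\geq3}\kappa_j/j^2$. If $\kappa_j\geq0$ for all $j\geq3$, then
\begin{equation}\label{enclose}
\kappa_1a_1+\kappa_2a_2+\frac{P-vQ}\mu\leq I_m(t)\leq\kappa_1a_1+\kappa_2a_2+\frac{P-\theta Q}\mu.
\end{equation}
\end{lem}

\begin{proof}
Write $\frac{1-xz}{1-z}=1+\frac{(1-x)z}{1-z}$ and expand the last expression in \eqref{gf} in powers of $C$. This gives
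\begin{equation}\label{dice}
u_t=\sum_{j\geq0}C^j\left(\frac{F_{j-1}(t)-F_{j-1}(t-k)}k+(1-x)F_j(t)\right),
\end{equation}
because the fraction in the parentheses is the probability that $j$ dice have total exactly $t$. The term $j=0$ is $1-x$. Integrating and applying Lemma \ref{lema}(1) yields \eqref{kappa}. Then \eqref{enclose} follows from Lemma \ref{lema}(4).
\end{proof}

We apply \eqref{enclose} to the $24$ triples $(k,t,m)$ in Table \ref{tabI}. No numerical integration is involved: $\kappa_j$, $P$ and $Q$ are rational numbers given by \eqref{kappa}, and the constants in Table \ref{taba} come from Lemma \ref{lema}(2). The condition $\kappa_j\geq0$ is clear from \eqref{kappa} when $t\leq k$ or $j>t-k+m$, and Table \ref{tabk} covers all other cases with $j\geq3$. Tabulated values are accurate to one unit in the last place, and the bounds in Table \ref{tabI} are rounded outward.

\begin{table}[ht]
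\centering\small
\begin{tabular}{c|cccccccc}
\toprule
$k$&2&3&4&5&6&7&8&9\\
\midrule
$a_1$&.613706&.445182&.349762&.288176&.245088&.213235&.188723&.169272\\
$a_2$&.317766&.233451&.184613&.152709&.130221&.113512&.100607&.090339\\
$\theta$&.09340&.13239&.15387&.16750&.17691&.18380&.18907&.19322\\
\bottomrule
\end{tabular}
\caption{The constants $a_1$, $a_2$ and $\theta$}\label{taba}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccc}
\toprule
$(k,t,m)$&$\kappa_3$&$\kappa_4$&$\kappa_5$&$\kappa_6$&$\kappa_7$\\
\midrule
$(6,10,0)$&.08207&.02735&.00549&.00074&.00007\\
$(6,11,0)$&.09369&.03947&.00984&.00163&.00019\\
$(6,12,0)$&.09975&.05246&.01603&.00322&.00046\\
$(6,11,1)$&.08889&.08621&.03777&.00956&.00160\\
$(6,12,1)$&.07121&.09092&.05011&.01557&.00316\\
$(7,12,0)$&.07600&.02910&.00690&.00114&.00014\\
$(8,13,0)$&.06297&.02248&.00515&.00084&.00010\\
\bottomrule
\end{tabular}
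\caption{Positivity of the coefficients $\kappa_j$}\label{tabk}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccc|c}
\toprule
$(k,t,m)$&$\kappa_1$&$\kappa_2$&$P$&$Q$&$I_m(t)$\\
\midrule
$(2,3,0)$&.500000&.357143&.017857&.005952&$>.43179$\\
\midrule
$(3,2,0)$&.466667&.044444&0&0&$>.21812$\\
$(3,4,0)$&.400000&.244444&.017094&.005619&$>.24321$\\
\midrule
$(4,2,0)$&.333333&.020833&0&0&$<.12044$\\
$(4,3,0)$&.416667&.058712&.001420&.000473&$>.15709$\\
$(4,5,0)$&.333333&.185606&.014987&.004889&$>.15645$\\
\midrule
$(5,3,0)$&.314286&.032088&.000615&.000205&$<.09567$\\
$(5,4,0)$&.371429&.061978&.002492&.000824&$>.11726$\\
$(5,6,0)$&.285714&.149451&.013088&.004249&$>.10920$\\
\midrule
$(6,4,0)$&.291667&.037500&.001242&.000411&$<.07671$\\
$(6,5,0)$&.333333&.061111&.003152&.001036&$>.09048$\\
$(6,10,0)$&.250000&.125000&.035429&.011071&$<.08712$\\
$(6,11,0)$&.250000&.113889&.043366&.013320&$>.08758$\\
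$(6,12,0)$&.250000&.097222&.050179&.015103&$>.08723$\\
$(6,11,1)$&.250000&.075000&.060583&.017077&$<.08749$\\
$(6,12,1)$&.250000&.075000&.059598&.016104&$<.08726$\\
$(6,4,3)$&0&0&.095914&.028702&$<.02596$\\
\midrule
$(7,5,0)$&.269841&.039749&.001735&.000571&$<.06247$\\
$(7,6,0)$&.301587&.058690&.003526&.001154&$>.07177$\\
$(7,12,0)$&.222222&.104975&.034200&.010574&$<.06737$\\
\midrule
$(8,7,0)$&.275000&.055757&.003718&.001212&$<.05829$\\
$(8,8,0)$&.300000&.073684&.006056&.001963&$>.06525$\\
$(8,13,0)$&.200000&.095724&.027795&.008633&$<.05320$\\
\midrule
$(9,9,0)$&.272727&.067340&.005788&.001872&$<.05334$\\
\bottomrule
\end{tabular}
\caption{Bounds given by \eqref{enclose}; recall that $I_0(t)=\delta_{k,t}$}\label{tabI}
\end{table}

\begin{thm}\label{compare}
We have $\delta_{k,t}>\gamma_{k,t}$ if $(k,t)\in\cE$, and $\delta_{k,t}<\gamma_{k,t}$ otherwise.
\end{thm}

Together with Theorem \ref{main3}, this gives the classification.

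\begin{proof}[Proof of Theorem \ref{main2}]
Since $|\cO_k(n)|=|\cD_k(n)|$, convergence in mean in Theorem \ref{main3} gives
\[
\lim_{n\to\infty}\frac{b_{k,t}(n)}{d_{k,t}(n)}=\frac{1-\gamma_{k,t}}{1-\delta_{k,t}}.
\]
Theorem \ref{compare} now proves the first assertion. The second follows in the same way from convergence in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
For $t=1$, we have $\delta_{k,1}=a_1/k\leq1/(k\mu)<\gamma_{k,1}$. Let $t\geq2$.

\medskip\noindent\emph{Case 1: $k\geq9$.}
By Lemmas \ref{lemgamma}(1) and \ref{lemu}(1), it is enough to show that $2k\delta_{k,k}<1$. For $k=9$ this follows from Table \ref{tabI}. Let $k\geq10$. By \eqref{dice},
\[
\delta_{k,k}=\sum_{j\geq1}k^{-j}\left(\binom{k-1}{j-1}a_j+\binom{k-1}ja_j'\right).
\]
For $j\geq2$, both $k^{-j}\binom kj$ and $k^{-j}\binom{k-1}j$ are at most $\frac{k-1}{k\cdot j!}$. So Lemma \ref{lema}(3) gives
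\[
2k\delta_{k,k}\leq2a_1+2(k-1)a_1'+\frac{4(k-1)}{k(k+1)}\sum_{j\geq2}\frac1{j!}+\frac{8(k-1)}{(k+1)^2}\sum_{j\geq2}\frac1{j^2\,j!}.
\]
The two sums are less than $0.72$ and $0.15$. By \eqref{series},
\[
a_1\leq\frac1{k+1}+\frac{\zeta(2)-1}k,\qquad a_1'\leq\frac2{(k+1)(k+2)}+\frac{2(\zeta(3)-1)}{k^2}.
\]
Hence
\[
2k\delta_{k,k}\leq\frac2{k+1}+\frac{1.29}k+\frac{4(k-1)}{(k+1)(k+2)}+\frac{0.81(k-1)}{k^2}+\frac{2.88(k-1)}{k(k+1)}+\frac{1.2(k-1)}{(k+1)^2}.
\]
Each term decreases for $k\geq10$, and at $k=10$ the sum is less than $0.99$.

\medskip\noindent\emph{Case 2: $2\leq t\leq k\leq8$.}
Here $\gamma_{k,t}=\frac1{2k}$, and $\delta_{k,t}$ is nondecreasing in $t$ by Lemma \ref{lemu}(1). The assertion follows from Table \ref{tabI}, which gives
\begin{gather*}
\tfrac14<\delta_{2,3}\leq\delta_{2,2},\qquad\tfrac16<\delta_{3,2},\qquad\delta_{4,2}<\tfrac18<\delta_{4,3},\qquad\delta_{5,3}<\tfrac1{10}<\delta_{5,4},\\
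\delta_{6,4}<\tfrac1{12}<\delta_{6,5},\qquad\delta_{7,5}<\tfrac1{14}<\delta_{7,6},\qquad\delta_{8,7}<\tfrac1{16}<\delta_{8,8}.
\end{gather*}

\medskip\noindent\emph{Case 3: $k\leq5$ and $t>k$.}
By Lemma \ref{lemu}(1), $\delta_{k,t}\geq\delta_{k,k+1}$. For $k=2,3,4,5$, this exceeds $0.43$, $0.24$, $0.156$ and $0.109$, respectively. Since $N\geq k$, Lemma \ref{lemgamma}(2) gives $\gamma_{2,t}<0.37$, $\gamma_{3,t}<0.21$ and $\gamma_{4,t}<0.148$. For $k=5$ and $t\geq12$ we have $N\geq10$, so
\[
\gamma_{5,t}<0.10743+\tfrac1{720}<0.109.
\]
For $t=6,\ldots,11$, the values of $\gamma_{5,t}$ given by \eqref{trap} are $.10667$, $.10762$, $.10714$, $.10635$, $.10556$ and $.10707$. Thus $\delta_{k,t}>\gamma_{k,t}$ throughout this case.

\medskip\noindent\emph{Case 4: $k\in\{7,8\}$ and $t>k$.}
Since $p=1-x+c$, we have $\int_0^1c^2p\,dx/x=a_2'/k^2+a_3/k^3$. Lemmas \ref{lemu}(2) and \ref{lema}(3) give
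\[
\delta_{k,t}\leq\delta_{k,k+5}+\left(\frac1{4k^2\mu^2}+\frac1{3k^3\mu}\right)\sum_{j=5}^{k-1}(k-j)\left(1+\frac1k\right)^{j-2}<\delta_{k,k+5}+0.0035.
\]
By Table \ref{tabI}, $\delta_{7,t}<0.071<\frac1{14}$ and $\delta_{8,t}<0.057<\frac1{16}$. So $\delta_{k,t}<\gamma_{k,t}$ by Lemma \ref{lemgamma}(1).

\medskip\noindent\emph{Case 5: $k=6$ and $t>6$.}
Formula \eqref{trap} gives the following values.
\begin{center}\small
\begin{tabular}{c|ccccccccc}
\toprule
$t$&7&8&9&10&11&12&13&14&15\\
$\gamma_{6,t}$&.08730&.08829&.08829&.08796&.08754&.08712&.08800&.08833&.08837\\
\midrule
$t$&16&17&18&19&20&21&22&23&24\\
$\gamma_{6,t}$&.08826&.08806&.08783&.08819&.08835&.08838&.08833&.08822&.08807\\
\bottomrule
\end{tabular}
\end{center}
For $7\leq t\leq10$, Lemma \ref{lemu}(2) gives $\delta_{6,t}\leq\delta_{6,10}<0.08712<\gamma_{6,t}$. For the next two values of $t$,
\[
\delta_{6,11}>0.08758>\frac{26}{297}=\gamma_{6,11},\qquad\delta_{6,12}>0.08723>\frac{23}{264}=\gamma_{6,12}.
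\]
Finally let $t\geq13$. All six indices on the right of \eqref{rec2} are at least $7$, so Lemma \ref{lemu}(3) gives
\[
\delta_{6,t}\leq\frac12\left(I_1(11)+I_1(12)+\frac{I_3(4)}{36}\right)<0.08774.
\]
On the other hand, $\gamma_{6,t}>0.08778$. For $t\leq24$ this is seen from the values above. For $t\geq25$ it follows from Lemma \ref{lemgamma}(2), because $\gamma_{6,\infty}>0.08839$ and $4\nu(\nu-1)>1650$. Hence $\delta_{6,t}<\gamma_{6,t}$, and all cases are covered.
\end{proof}

\begin{example}
The closest comparison occurs at $(k,t)=(6,11)$. For $j=0,\ldots,10$, the numbers $6^jF_j(11)$ are
\[
1,\ 6,\ 33,\ 108,\ 206,\ 252,\ 210,\ 120,\ 45,\ 10,\ 1,
\]
and $6^jF_j(5)=\binom4j$. Then \eqref{kappa} gives $\kappa_1=\frac14$, $\kappa_2=\frac{41}{360}$, $\kappa_3=\frac{371}{3960}$, and so on. From \eqref{enclose} we get $0.08758<\delta_{6,11}<0.08783$, while $\gamma_{6,11}=0.087542\ldots$. So $b_{6,11}(n)$ eventually exceeds $d_{6,11}(n)$, but by less than $0.04$ percent.
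\end{example}

\begin{remark}
For $(k,t)=(3,2)$, $(4,2)$, $(4,3)$ and $(5,3)$, the bounds \eqref{enclose} give the limits $0.9382$, $1.0052$, $0.9633$ and $1.0048$ for $d_{k,t}(n)/b_{k,t}(n)$, in agreement with \cite{Kim}. The constant $1-\frac1{2k}$ stated there for $b_{k,3}(n)$ requires $k\geq3$, since $1-\gamma_{2,3}=\frac23$.

Theorem \ref{main1} holds for every $n$, but Theorem \ref{main2} is asymptotic. We have not determined how large $n$ must be for its inequalities to hold.
\end{remark}

\end{document}
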